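\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\Fn}{Fn}
\DeclareMathOperator{\Col}{Col}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\om}{\omega}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\seq}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Adding as many Cohen reals as possible by adding a few}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the models $V\subseteq V_1$ of set theory and the cardinals $\kappa<\lambda$ for which adding $\kappa$-many Cohen reals over $V_1$ produces $\lambda$-many Cohen reals over $V$. We construct a pair with the same cofinalities and reals in which the largest possible number, $\kappa^{\aleph_0}$, is produced for every $\kappa$ from the first fixed point of the $\aleph$-function on. We also show that a single Cohen real can produce any prescribed number of them, although $V_1$ contains no Cohen real over $V$.
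\end{abstract}

\maketitle

\section{Introduction}

Over a fixed universe, $\kappa$-many Cohen reals never yield $\kappa^+$-many.\footnote{$\Fn(I,J)$ is the poset of finite partial functions from $I$ to $J$, and $\CC(\kappa)=\Fn(\kappa\times\om,2)$. We say that adding $\kappa$-many Cohen reals over $V_1$ \emph{produces} $\lambda$-many over $V$ if $\CC(\kappa)$ forces over $V_1$ that there is a $\CC(\lambda)$-generic filter over $V$. Throughout, $V\subseteq V_1$ are transitive models of $ZFC$ with the same ordinals.} Gitik \cite{Git} and Gitik and Golshani \cite{GG1} discovered that this can fail if the reals are added over a model $V_1$ and genericity is measured over a submodel $V$. The general result of \cite{GG1}, Theorem 2.1, is a sufficient condition for producing $\lambda$-many Cohen reals in this way. It requires $\cf(\kappa)=\om$, an increasing (mod finite) $\lambda$-sequence of functions, and a club in $\lambda$ avoiding points of countable $V$-cofinality. Theorem 3.1 of that paper obtains $\aleph_1$-many Cohen reals from one by a separate construction.

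In the sequel \cite{GG2} the club is replaced by a partition of $\lambda$, and the partition is shown to be necessary when the models have the same cardinals and reals. It is also shown there that for such models nothing is gained below the first fixed point of the $\aleph$-function, while at the first fixed point $\kappa$ one can consistently produce $\kappa^+$-many Cohen reals.

The aim of this paper is to remove the side conditions from these results. In Section 2 we give a necessary and sufficient condition, with no assumption on the models or on $\kappa$ and $\lambda$. It lies between two partition properties, and is equivalent to both if $V_1$ has no unbounded real over $V$. In Section 3 we construct, from the optimal large cardinal hypothesis, a single pair with the same cofinalities and reals in which $\kappa$-many Cohen reals produce $\kappa^{\aleph_0}$-many for every $\kappa$ not excluded by \cite{GG2}. In Section 4 we replace $\aleph_1$ in \cite[Theorem 3.1]{GG1} by an arbitrary cardinal, keeping $V_1$ free of Cohen reals over $V$. In Section 5 we show that in general neither partition property can replace our condition.

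\section{Arbitrary pairs of models}

We begin with the general result. It uses two notions of smallness, both of which depend only on the set in question and on $V$.

\begin{definition}
A set $A$ of ordinals is \emph{thin} if for every sequence $\seq{a_n:n<\om}\in V$ of pairwise disjoint finite sets there is $n$ with $A\cap a_n=\emptyset$. It is \emph{sparse} if $A\cap I$ is finite for every $I\in V$ which is countable in $V$.
\end{definition}

The sparse sets form an ideal, and they are thin. A union of two thin sets need not be thin: consider a Cohen subset of $\om$ and its complement.

\begin{theorem}\label{main}
Let $\kappa<\lambda$ be infinite cardinals of $V_1\supseteq V$. The following are equivalent.

$(a)$ Adding $\kappa$-many Cohen reals over $V_1$ produces $\lambda$-many Cohen reals over $V$.

$(b)$ In $V_1$, $\lambda\le\kappa^{\aleph_0}$ and there is a sequence $\seq{D_\alpha:\alpha<\lambda}$ of dense open subsets of $\CC(\kappa)$ such that $\{\alpha:p\in D_\alpha\}$ is thin for every $p\in\CC(\kappa)$.

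\noindent They follow from $(c)$ and imply $(d)$, where:

$(c)$ In $V_1$, $\lambda\le\kappa^{\aleph_0}$ and there is $h:\lambda\to\kappa$ such that $h^{-1}[F]$ is thin for every finite $F\subseteq\kappa$.

$(d)$ In $V_1$, $\lambda\le\kappa^{\aleph_0}$ and $\lambda$ is a union of $\kappa$-many thin sets.

\noindent If every function in $\om^\om\cap V_1$ is dominated by one in $V$, in particular if the models have the same reals, then the thin sets of $V_1$ are sparse and all four statements are equivalent.
\end{theorem}

\begin{proof}
We use the following form of a well-known description of Cohen genericity.

\begin{lemma}\label{gen}
Suppose that $H:\lambda\to2$ extends some term of every sequence $\seq{\sigma_n:n<\om}\in V$ of elements of $\Fn(\lambda,2)$ with pairwise disjoint domains. Then $H$ is $\Fn(\lambda,2)$-generic over $V$.
\end{lemma}

\begin{proof}
Work in $V$ and let $D$ be dense open. Given $\sigma_m$ for $m<n$, let $F_n$ be the union of their domains. Treating the finitely many $t:F_n\to2$ in turn, find $\sigma_n$ with domain disjoint from $F_n$ such that $t\cup\sigma_n\in D$ for all of them. If $H\supseteq\sigma_n$, then $H$ extends $(H\res F_n)\cup\sigma_n\in D$.
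\end{proof}

$(c)\Rightarrow(a)$. In $V_1$ fix distinct functions $f_\alpha:\om\to\kappa$ for $\alpha<\lambda$. The forcing $\Fn(\kappa,\om)\times\Fn(\kappa\times\kappa^{<\om},2)$ is equivalent to $\CC(\kappa)$. Let $m$ and $r$ be the two generic functions, and set
\[
H(\alpha)=r\bigl(h(\alpha),\,f_\alpha\res m(h(\alpha))\bigr).
\]
Let $p$ be a condition and let $\seq{\sigma_n:n<\om}$ be as in Lemma \ref{gen}. Let $F$ be the finite set of $i<\kappa$ such that $p$ specifies $m(i)$ or some value $r(i,\cdot)$. Pick $n$ with $\dom(\sigma_n)\cap h^{-1}[F]=\emptyset$, and then $k$ such that the sequences $f_\alpha\res k$, $\alpha\in\dom(\sigma_n)$, are distinct. The requirements
\[
m(h(\alpha))=k,\qquad r(h(\alpha),f_\alpha\res k)=\sigma_n(\alpha)\qquad(\alpha\in\dom(\sigma_n))
\]
are consistent with each other and with $p$, and they force $H\supseteq\sigma_n$. So $H$ is generic over $V$ for $\Fn(\lambda,2)\cong\CC(\lambda)$.

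$(b)\Rightarrow(a)$. Let $G$ be $\CC(\kappa)$-generic over $V_1$. In $V_1[G]$ choose $h(\alpha)\in G\cap D_\alpha$ for $\alpha<\lambda$. A finite $F\subseteq G$ has a lower bound $p$, and then $h^{-1}[F]\subseteq\{\alpha:p\in D_\alpha\}$. As $|G|\le\kappa$, $(c)$ holds for the pair $V\subseteq V_1[G]$. Now use the previous paragraph and $\CC(\kappa)\times\CC(\kappa)\cong\CC(\kappa)$.

$(a)\Rightarrow(b)$. The $\lambda$-many Cohen reals are distinct, so counting names gives $\lambda\le\kappa^{\aleph_0}$. Taking the position of the first $1$ in each of them, we get a $\CC(\kappa)$-name $\dot g\in V_1$ for a function which is $\Fn(\lambda,\om)$-generic over $V$. The sets
\[
D_\alpha=\{p\in\CC(\kappa):p\Vdash\dot g(\alpha)\le|p|\}
\]
are dense open. Fix $p$ and a sequence $\seq{a_n:n<\om}\in V$ of pairwise disjoint finite subsets of $\lambda$. By the genericity of $\dot g$, there are $n$ and $q\le p$ such that $q$ forces $\dot g(\alpha)>|p|$ for all $\alpha\in a_n$. Then $p\notin D_\alpha$ for all $\alpha\in a_n$.

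$(b)\Rightarrow(d)$. The sets $\{\alpha:p\in D_\alpha\}$ cover $\lambda$.

Finally suppose that $\om^\om\cap V$ is dominating in $V_1$ and that $A\in V_1$ is not sparse. Pick an injective $\om$-sequence $\pi\in V$ with $\pi^{-1}[A]$ infinite. The function $n\mapsto\min(\pi^{-1}[A]\setminus n)$ is bounded by a function in $V$. Hence $V$ has a partition of $\om$ into finite intervals all of which meet $\pi^{-1}[A]$, and their images under $\pi$ show that $A$ is not thin. So in this case the thin sets form an ideal, and $(d)\Rightarrow(c)$.
\end{proof}

\begin{remark}\rm
The hypotheses of \cite[Theorem 2.1]{GG2} are a special case of $(c)$, and $(a)\Rightarrow(d)$ extends \cite[Theorem 3.10]{GG2}. The generic length $m(i)$ plays the role of the generic shift in those papers.

The club in \cite[Theorem 2.1]{GG1} enters as follows. If a club avoids points of countable $V$-cofinality, then a countable set of $V$ meets only finitely many of its intervals. Thus for $\lambda=\kappa^+$, any $h:\lambda\to\kappa$ which is injective on each interval has sparse fibres.
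\end{remark}

\section{Models with the same cofinalities and reals}

Suppose that $V$ and $V_1$ have the same cardinals and reals and that $\kappa$-many Cohen reals produce $\lambda$-many, where $\lambda>\kappa$. Then $\lambda\le\kappa^{\aleph_0}$, and by \cite[Corollary 4.2]{GG2} $\kappa$ is at least the first fixed point of the $\aleph$-function. In this section we produce pairs in which these are the only restrictions.

\begin{theorem}\label{same}
Suppose that in $V_0$, $\theta$ is the least infinite cardinal with $\theta$-many measurable cardinals below it, and $2^\kappa=\kappa^+$ for all infinite $\kappa\le\theta$. Then $V_0$ has a generic extension $V$, with the same cardinals from $\theta$ on, in which $\theta$ is the first fixed point of the $\aleph$-function and the following hold.

$(a)$ For every cardinal $\lambda>\theta$ there is a generic extension $V_1$ of $V$, with the same cofinalities and reals, in which $\lambda$ is a union of $\theta$-many sparse sets.

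$(b)$ If $V_0$ satisfies $GCH$, then there is a class generic extension $V_1$ of $V$, with the same cofinalities and reals, in which every ordinal is a union of $\theta$-many sparse sets. Both $V$ and $V_1$ satisfy $GCH$.
\end{theorem}

The proof has three steps. We first collapse cardinals, then add a sparse subset of $\theta$, and then use this set to show that an iteration adding the partitions is distributive. The first two steps are a variant of \cite[Section 5]{GG2}, based on Magidor's iteration of Prikry forcing \cite{Mag} in its one element form \cite[Remark 3.7]{GG2}. The third develops the idea of \cite[Lemma 3.3]{GG2}, which treats a partition of $\theta^+$.

\begin{proof}
{\bf Step 1. The model $V$.} Let $\seq{\kappa_i:i<\theta}$ enumerate the measurable cardinals below $\theta$. Let $\delta_0=\om$ and $\delta_i=\sup_{j<i}\kappa_j$ for $0<i\le\theta$. By the minimality of $\theta$, we have $i<\delta_i$ for $i<\theta$ and $\cf(\theta)=\om$. So $\delta_i$ is singular for limit $i$, and $\delta_i<\kappa_i$ for all $i<\theta$.

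Let $V$ be the extension by the full support iteration of the L\'evy collapses $\Col(\delta_i^{++},{<}\kappa_i)$, $i<\theta$. The part below $i$ has a dense subset of size at most $\delta_i^+$, and the remainder is ${<}\delta_i^{++}$-closed. By the usual factoring argument, the infinite cardinals of $V$ below $\theta$ are the $\delta_i,\delta_i^+,\delta_i^{++}$ for $i<\theta$, the cardinals from $\theta$ on are preserved, and the assumed instances of $GCH$ persist. For limit $i$ we have $\delta_i=\aleph_i^V$, so $\theta$ is the first fixed point.

We use the following theorem of Laver and of Galvin, Jech and Magidor (see \cite{GJM,Fo}). If $\kappa$ is measurable and $\mu<\kappa$ is regular and uncountable, then after forcing with $\Col(\mu,{<}\kappa)$ there is a $\kappa$-complete proper ideal $I$ on $\kappa$, containing the singletons, such that $\mathcal P(\kappa)/I$ has a ${<}\mu$-closed dense subset.

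Apply this at stage $i$, and let $\mathcal D_i$ consist of the subsets of $[\delta_i,\kappa_i)$ whose classes are in the dense set. By $\kappa_i$-completeness and the closure of the later stages, in $V$ the family $\mathcal D_i$ is a nonempty family of uncountable sets such that:
\begin{itemize}
\item[(D1)] every $\subseteq$-decreasing sequence in $\mathcal D_i$ of length $<\delta_i^{++}$ has a lower bound in $\mathcal D_i$;
\item[(D2)] if a member of $\mathcal D_i$ is split into finitely many pieces, then some piece contains a member of $\mathcal D_i$.
\end{itemize}
From now on we work over $V$.

\medskip
{\bf Step 2. A sparse subset of $\theta$.} For $\gamma\le\theta$ let $\PP_\gamma$ consist of the functions $p$ on $\gamma$ such that each $p(i)$ is either a member of $\mathcal D_i$ or a singleton contained in $[\delta_i,\kappa_i)$, and only finitely many $p(i)$ are singletons. The order is coordinatewise inclusion. Let $\PP=\PP_\theta$, and note that $|\PP_\gamma|\le\delta_\gamma^+$.

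Write $q\le_jp$ if $q\le p$, $q\res j=p\res j$ and $q$ has no more singletons than $p$. By (D1), the order $\le_j$ is ${<}\delta_j^{++}$-closed.

\begin{lemma}\label{capture}
Let $j<\gamma\le\theta$ with $\gamma$ limit, let $p\in\PP_\gamma$, and let $E\subseteq\PP_\gamma$ be open. There is $q\le_jp$ such that whenever $r\le q$, $r\in E$, $j\le k<\gamma$ and $r$ has no more singletons than $q$ in $[k,\gamma)$, we have $r\res k\cup q\res[k,\gamma)\in E$.

In particular, if $E$ is dense below $p$, then some subset of $E$ of size at most $\delta_\gamma$ is predense below $q$.
\end{lemma}

\begin{proof}
Go through the pairs $(k,u)$ with $j\le k<\gamma$ and $u\in\PP_k$, in order of increasing $k$, starting from $p$. At stage $(k,u)$, if the current condition has a $\le_k$-extension $q'$ with $u\cup q'\res[k,\gamma)\in E$, pass to it. At limit stages keep the eventually constant coordinates and take lower bounds in the others. This is possible by (D1), since at most $\delta_i^+$ pairs affect coordinate $i$.

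Let $q$ be the final condition. If $r$ and $k$ are as in the statement, then $r\res[k,\gamma)$ shows that we acted at stage $(k,r\res k)$, and the conclusion follows as $E$ is open. For the last assertion, take the members of $E$ of the form $u\cup q\res[k,\gamma)$.
\end{proof}

\begin{lemma}\label{base}
$\PP$ preserves cofinalities, adds no reals, and forces $2^\kappa=\kappa^+$ for all infinite $\kappa\le\theta$. If $\xi_i$ is the generic point in $[\delta_i,\kappa_i)$, then $\{\xi_i:i<\theta\}$ is sparse.
\end{lemma}

\begin{proof}
Given a countable $I\in V$, we can by (D2) shrink all non-singleton coordinates of a condition so that they miss $I$. This proves the last assertion.

Next we show that for every sentence $\varphi$, $p\in\PP$ and $j<\theta$ there is $q\le_jp$ such that
\[
\text{if $r\le q$ decides $\varphi$, then so does $r\res j\cup q\res[j,\theta)$.}\tag{$*$}
\]
Let $q'\le_jp$ be given by Lemma \ref{capture} for the set of conditions deciding $\varphi$. By (D1) and (D2) there is $q\le_jq'$ such that for each $i\ge j$ and $u\in\PP_i$, the conditions
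\[
u\cup\{(i,\{\xi\})\}\cup q'\res[i+1,\theta)\qquad(\xi\in q(i))
\]
all force $\varphi$, all force $\neg\varphi$, or all fail to decide $\varphi$.

We prove $(*)$ by induction on the number of $i\ge j$ at which $r$ is a singleton and $q$ is not. If there are none, use the choice of $q'$. Otherwise let $i$ be the largest. Then $r\res(i+1)\cup q'\res[i+1,\theta)$ decides $\varphi$. By the choice of $q(i)$, so does $r\res i\cup q\res[i,\theta)$, and the induction hypothesis applies to this condition.

Let $G$ be generic. By $(*)$ and the closure of $\le_j$, every subset of $\delta_j^+$ in $V[G]$ is in $V[G\res j]$. In particular no subsets of $\om_1$ are added. Since $V[G\res(j+1)]=V[G\res j]$, all subsets of $\delta_{j+1}^+$ lie in an extension by a forcing of size at most $\delta_j^+$. So $\delta_j^{++},\delta_{j+1},\delta_{j+1}^+$ are preserved, and $GCH$ holds at $\delta_j^+,\delta_j^{++},\delta_{j+1}$.

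Let $\gamma\le\theta$ be a limit ordinal. Then $\delta_\gamma$ is a singular strong limit cardinal in $V[G]$, and its subsets lie in $V[G\res\gamma]$. By Lemma \ref{capture} and the closure of $\le_j$ for large $j<\gamma$, each sequence of ordinals of length $<\delta_\gamma$ in $V[G\res\gamma]$ has a name involving at most $\delta_\gamma$ conditions and ordinals. Hence $\delta_\gamma^+$ is preserved, and counting such names gives $2^{\delta_\gamma}=\delta_\gamma^{\cf(\delta_\gamma)}=\delta_\gamma^+$.

As $|\PP|\le\theta^+$ and the uncountable regular cardinals up to $\theta^+$ are successors, all cofinalities are preserved.
\end{proof}

{\bf Step 3. The iteration.} A \emph{sparse colouring} of a set $x$ of ordinals is a function from $x$ to $\theta$ whose fibres are sparse. Such colourings transfer along bijections in $V$, and the union of two compatible ones is again sparse.

For $(a)$ let $S=\{\theta^+\}$ and $\lambda_{\theta^+}=\lambda$. For $(b)$ let $S$ be the class of regular cardinals above $\theta$ and $\lambda_\nu=\nu$. In this case we assume global choice, which can be forced without adding sets.

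We define $\RR$ together with its restrictions $\RR_{<\gamma}$ by recursion. A condition $p$ consists of a member of $\PP$ and pairs $(x^p_\nu,\dot h^p_\nu)$, $\nu\in S$, such that:
\begin{itemize}
\item $x^p_\nu\in[\lambda_\nu]^{<\nu}$ (this is a set of $V$, not a name);
\item $\dot h^p_\nu$ is a nice $\RR_{<\nu}$-name for a subset of $x^p_\nu\times\theta$, and $p\res\nu$ forces that it is a sparse colouring of $x^p_\nu$;
\item $\{\nu:x^p_\nu\ne\emptyset\}$ is a set, and is bounded below every inaccessible cardinal.
\end{itemize}
Let $q\le p$ if this holds for the $\PP$-parts, and $x^q_\nu\supseteq x^p_\nu$ and $q\res\nu\Vdash\dot h^q_\nu\supseteq\dot h^p_\nu$ for all $\nu\in S$. Thus $\RR_{<\theta^+}=\PP$. We write $\RR_{\le\nu}$ for $\RR_{<\nu^+}$, and $G_{<\gamma}$, $G_{\le\nu}$ for the restrictions of a generic filter. Consider the statement
\[
\text{$\RR_{<\nu}$ forces that every ordinal below $\nu$ has a sparse colouring.}\tag*{$(F_\nu)$}
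\]
It is trivial for $\nu=\theta^+$. If $(F_\nu)$ holds, then $x^p_\nu$ can be enlarged to cover any given set in $[\lambda_\nu]^{<\nu}$, so $\RR_{\le\nu}$ adds a sparse colouring of $\lambda_\nu$.

\begin{lemma}\label{dist}
Let $\nu_*\in S$ and $\nu_*<\gamma\le\infty$, and assume $(F_\nu)$ for all $\nu\in S\cap\gamma$. Suppose that either

$(i)$ $\nu_*=\theta^+$ and $\rho<\theta$, or

$(ii)$ $\nu_*=\rho^+$, $\rho\in S$, and $\RR_{\le\rho}$ preserves cofinalities and has a dense subset of size at most $\rho$.

\noindent Let $p\in\RR_{<\gamma}$ and let $D_i$, $i<\rho$, be dense open. Then there is $q\le p$ such that each $D_i$ contains a set which is predense below $q$, and for every generic $G\ni q$ there is $\seq{d_i:i<\rho}\in V[G_{<\nu_*}]$ with $d_i\in D_i\cap G$. In particular, all $\rho$-sequences of ordinals in $V[G]$ are in $V[G_{<\nu_*}]$.
\end{lemma}

\begin{proof}
Let $\mathbb A=\RR_{<\nu_*}$. In both cases we have $\mu<\nu_*$, $\mathbb A$-names $\dot c$ and $\dot X$, and a suborder $\preceq$ of $\mathbb A$ such that:
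\begin{enumerate}
\item $\dot c$ names a sparse colouring of $\mu$, and $\dot X$ a sparse subset of $\mu$ of order type $\rho$;
\item $\preceq$-decreasing sequences of length at most $\mu$ have $\preceq$-lower bounds;
\item if $E$ is open and dense below $a$, then some subset of $E$ of size $<\nu_*$ is predense below some $a'\preceq a$.
\end{enumerate}
In case $(i)$ take $\mu=\delta_\rho$, the identity colouring, $X=\{\xi_i:i<\rho\}$ and the order $\le_\rho$, and use Lemma \ref{capture}. In case $(ii)$ take $\mu=\rho$, the generic colouring of $\rho$, one of its fibres of size $\rho$, and equality.

Split $\theta$ into sets $K_\sigma$, $\sigma<\theta$, each of size $\theta$. We construct in $V$ a decreasing sequence $\seq{p_\xi:\xi\le\mu}$ with $p_0=p$, whose $\mathbb A$-parts $a_\xi$ are $\preceq$-decreasing. Write $(x^\xi_\nu,\dot h^\xi_\nu)$ for the coordinates of $p_\xi$. The dense sets will be met only at stages in $X$. For the other stages we arrange, for all $\nu\ge\nu_*$, that
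\[
p_{\xi+1}\res\nu\Vdash\text{``if $\xi\notin\dot X$, then $\dot h^{\xi+1}_\nu$ maps $x^{\xi+1}_\nu\setminus x^\xi_\nu$ into $K_{\dot c(\xi)}$''.}\tag{$**$}
\]

{\bf Successor stages.} Let $E$ be the set of $a\le a_\xi$ for which one of the following holds:
\begin{itemize}
\item $a\Vdash\xi\notin\dot X$; in this case put $d_a=p_\xi$;
\item for some $i<\rho$, $a$ forces that $\xi$ is the $i$-th element of $\dot X$, and there is $d_a\le p_\xi$ in $D_i$ with $a\le d_a\res\nu_*$.
\end{itemize}
Then $E$ is open and dense below $a_\xi$. By (3), choose $a_{\xi+1}\preceq a_\xi$ and $A_\xi\subseteq E$ of size $<\nu_*$ which is predense below $a_{\xi+1}$. Well-order $A_\xi$, and let $\dot a$ name its first member in the generic filter.

For $\nu\ge\nu_*$ let $x^{\xi+1}_\nu=\bigcup_{a\in A_\xi}x^{d_a}_\nu$. Since $|A_\xi|<\nu_*$, the requirements on size and support hold. Let $\dot h^{\xi+1}_\nu$ name the function obtained as follows: for $a=\dot a$, take $\dot h^{d_a}_\nu$ and extend it by a sparse colouring of $x^{\xi+1}_\nu\setminus x^{d_a}_\nu$ with values in $K_{\dot c(\xi)}$. The latter exists by $(F_\nu)$.

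By induction on $\nu\in[\nu_*,\gamma]$, $p_{\xi+1}\res\nu$ is a condition below $p_\xi\res\nu$, and
\[
\text{if $r\le p_{\xi+1}\res\nu$, $r\res\nu_*\le a$ and $r\res\nu_*\Vdash\dot a=a$, then $r\le d_a\res\nu$.}\tag{$\dagger$}
\]
Indeed, suppose this holds at $\nu\in S$. Any such $r$ forces that $\dot h^{d_a}_\nu$ is a sparse colouring extending $\dot h^\xi_\nu$, and hence that $\dot h^{\xi+1}_\nu$ is a sparse colouring extending both. Such $r$, for varying $a$, are dense below $p_{\xi+1}\res\nu$. This carries the induction past $\nu$ and also gives $(**)$. The limit steps of this induction are immediate.

{\bf Limit stages.} For limit $\eta\le\mu$, choose $a_\eta$ by (2). For $\nu\ge\nu_*$ let $x^\eta_\nu=\bigcup_{\xi<\eta}x^\xi_\nu$, and let $\dot h^\eta_\nu$ name $\bigcup_{\xi<\eta}\dot h^\xi_\nu$. Sizes and supports are again admissible, since $\mu<\nu_*$.

Suppose inductively that $p_\eta\res\nu$ is a condition below all the $p_\xi\res\nu$, and force below it. We must show that $h^\eta_\nu$ is sparse. Let $I\in V$ be countable and let $\tau\in K_\sigma$ be a colour. The set
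\[
Z=\{\xi<\eta:I\cap(x^{\xi+1}_\nu\setminus x^\xi_\nu)\neq\emptyset\}
\]
is a countable set of $V$, so $Z\cap(X\cup c^{-1}\{\sigma\})$ is finite. By $(**)$, points of $I$ receive the colour $\tau$ only in $h^0_\nu$ or at stages in this finite set. So they all lie in a single $x^\xi_\nu$ with $\xi<\eta$, and there are only finitely many of them.

Let $q=p_\mu$ and $i<\rho$. Any extension of $q$ can be extended to some $r$ which decides the $i$-th element $\xi$ of $\dot X$ and satisfies the hypothesis of $(\dagger)$ for some $a\in A_\xi$. Then $r\le d_a\in D_i$. Thus the chosen conditions $d_a\in D_i$ form a set which is predense below $q$. Since $\xi$ and $a$ are computed from $i$ and $G_{<\nu_*}$, the lemma follows.
\end{proof}

{\bf Proof of $(a)$.} Here $\RR$ is equivalent to $\PP*\dot\QQ$, where $\QQ$ consists of the sparse colourings with domain in $([\lambda]^{\le\theta})^V$. By Lemma \ref{dist}$(i)$, $\QQ$ adds no sequences of ordinals of length $<\theta$. Since $2^\theta=\theta^+$ after forcing with $\PP$, and conditions which agree on their common domain are compatible, the $\Delta$-system lemma shows that $\QQ$ satisfies the $\theta^{++}$-c.c. As $\theta$ is singular, $\QQ$ preserves cofinalities. By Lemma \ref{base}, the extension by $\RR$ is as required.

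\medskip
{\bf Proof of $(b)$.} We show by induction on $\nu\in S$ that $(F_\nu)$ holds, and that $\RR_{\le\nu}$ has a dense subset of size at most $\nu$ and preserves cofinalities.

For $(F_\nu)$, the generic colourings of the members of $S\cap\nu$ leave only the case $\nu=\kappa^+$ with $\kappa>\theta$ singular. Split $\kappa$ in $V$ into $\cf(\kappa)$-many bounded intervals. Take sparse colourings $c$ of $\cf(\kappa)$ and $h_i$ of the $i$-th interval. Give a point $\alpha$ of that interval the colour $(c(i),h_i(\alpha))$. Identifying $\theta\times\theta$ with $\theta$, we get a sparse colouring of $\kappa$.

So Lemma \ref{dist} applies to $\RR_{\le\nu}$, for all $\rho<\theta$ and all $\rho\in S\cap\nu$. It follows that in $V[G_{<\nu}]$ each $V$-cardinal $\kappa\in[\theta,\nu)$ has at most $(\kappa^+)^V$ subsets. For regular $\kappa$, these subsets lie in $V[G_{\le\kappa}]$, and we count names. For singular $\kappa$, there are at most $\kappa$ bounded subsets, so the subsets of $\kappa$ are coded by $\cf(\kappa)$-sequences of ordinals below $\kappa$. If $\kappa=\theta$, these sequences lie in the extension by $\PP$. Otherwise they lie in $V[G_{\le\rho}]$ for a fixed $\rho\in S\cap\kappa$. In either case there are at most $(\kappa^+)^V$ of them.

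Hence the poset used at $\nu$ is forced to have size at most $\nu$. Also $\RR_{<\nu}$ has a dense subset of size at most $\nu$. This is known if $\nu=\theta^+$ or $\nu$ is the successor of a member of $S$. For the other cases, note that counting nice names gives $|\RR_{\le\rho}|<\rho^{+\om}$ for $\rho\in S$, by induction. Thus $|\RR_{<\kappa}|\le\kappa^+$ for singular $\kappa$, and $|\RR_{<\kappa}|\le\kappa$ for inaccessible $\kappa$.

It follows that $\RR_{\le\nu}$ has a dense subset of size at most $\nu$. So it cannot give a regular cardinal a smaller cofinality $\rho\ge\nu$. By Lemmas \ref{base} and \ref{dist} and the induction hypothesis, it cannot give it a smaller cofinality $\rho<\nu$ either. This completes the induction.

Now Lemma \ref{dist} applies with $\gamma=\infty$. It shows that $\RR$ is pretame and that, for $\rho\in S$, all $\rho$-sequences of ordinals in $V_1=V[G]$ lie in $V[G_{\le\rho}]$. So $V_1$ satisfies $ZFC$ (see \cite[Chapter 2]{Fr}) and has the same cofinalities and reals as $V$. Lemma \ref{base} and the count above give $GCH$, and every ordinal has a sparse colouring. Theorem \ref{same} follows.
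\end{proof}

We now give two applications. The first is immediate from Theorems \ref{main} and \ref{same} and \cite[Corollary 4.2]{GG2}.

\begin{corollary}\label{range}
Let $V\subseteq V_1$ be as in Theorem \ref{same}$(b)$, and let $\kappa<\lambda$ be any infinite cardinals. Then adding $\kappa$-many Cohen reals over $V_1$ produces $\lambda$-many over $V$ if and only if $\kappa$ is at least the first fixed point of the $\aleph$-function and $\lambda\le\kappa^{\aleph_0}$ in $V_1$. For the pair of Theorem \ref{same}$(a)$, which puts no restriction on the arithmetic of $V_0$ above $\theta$, the same holds for all $\lambda$ up to the chosen cardinal.
\end{corollary}

By \cite[Corollary 3.11]{GG2}, the large cardinal hypothesis of Theorem \ref{same} is needed, in consistency strength, already for a single $\kappa$. The second application shows that the gap can be arbitrarily large, and the smaller cardinal regular, without any change of cofinalities.

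\begin{corollary}
Suppose that $GCH$ holds, $\kappa$ is a strong cardinal and $\lambda>\kappa$ is regular. Then there are generic extensions $V\subseteq V_1$ with the same cofinalities and reals, in which all cardinals from $\kappa$ on are preserved, such that for every cardinal $\mu\in[\kappa,\lambda)$, adding $\mu$-many Cohen reals over $V_1$ produces $\lambda$-many over $V$.
\end{corollary}

\begin{proof}
By \cite{GM} there is a cardinal preserving extension $V_0$, with no new bounded subsets of $\kappa$, in which $\kappa^{\aleph_0}\ge\lambda$. It satisfies the hypothesis of Theorem \ref{same} for some $\theta<\kappa$. Apply Corollary \ref{range}.
\end{proof}

\begin{remark}\rm
In all these models $\theta^{\aleph_0}=\theta^+$. We do not know whether, for models with the same cardinals and reals, $\theta$-many Cohen reals can produce $\theta^{++}$-many when $\theta$ is the first fixed point itself.
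\end{remark}

\section{Models with the same cofinalities and no Cohen reals}

In this section we take $\kappa=\om$ and use no large cardinals. One could of course put $\lambda$-many Cohen reals into $V_1$ from the start. The next theorem shows that $V_1$ need not contain even one.

\begin{theorem}\label{one}
Suppose that $V$ satisfies $CH$ and $\lambda$ is an uncountable cardinal. Then there is a cofinality preserving generic extension $V_1$, containing no Cohen real and no random real over $V$, such that adding one Cohen real over $V_1$ produces $\lambda$-many Cohen reals over $V$. If $\lambda=\aleph_1$ and $V$ satisfies $GCH$, then so does $V_1$.
\end{theorem}

If every countable set of ordinals in $V_1$ is covered by a countable set of $V$, then sparse sets are finite, and by Theorem \ref{main} an unbounded real is unavoidable. We add one such real and spread it over $\lambda$ by means of the following ideal.

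\begin{definition}
A sequence $\seq{b_k:k<\om}$ of finite sets of ordinals is \emph{point-finite} if each ordinal belongs to only finitely many $b_k$. For infinite $Y\subseteq\om$, let $J(Y)$ consist of the sets contained in $\bigcup_{k\in Y}b_k$ for some point-finite sequence $\seq{b_k:k<\om}\in V$.
\end{definition}

\begin{lemma}\label{ideal}
$J(Y)$ is an ideal containing the finite sets. If $Y$ is thin, then so is every member of $J(Y)$.
\end{lemma}

\begin{proof}
The first assertion is clear. Let $\seq{b_k:k<\om}\in V$ be point-finite and let $\seq{a_n:n<\om}\in V$ consist of pairwise disjoint finite sets. The sets $a'_n=\{k:b_k\cap a_n\ne\emptyset\}$ are finite, and each $k$ is in only finitely many of them. So in $V$ they have an infinite pairwise disjoint subsequence. Hence $Y$ misses some $a'_n$, and then $\bigcup_{k\in Y}b_k$ misses $a_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{one}]
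First use Miller forcing \cite{Mi}. Its conditions are the trees of finite increasing sequences of natural numbers in which every node has either one or infinitely many immediate successors, and every node extends to one of the second kind. This forcing is proper, has size $2^{\aleph_0}$ and has the Laver property, and its generic branch is unbounded over $V$ (see \cite[Section 7.3]{BJ}). So it preserves $CH$ and cofinalities.

Let $u$ be the range of the generic branch. Then $u$ is thin. For if $u$ met every term of a sequence $\seq{a_n:n<\om}\in V$ of pairwise disjoint finite subsets of $\om$, its $n$-th element would be at most $\max(a_0\cup\dots\cup a_n)$.

In $V[u]$, let $\QQ$ consist of the functions $h:x\to\om$ such that $x\in([\lambda]^{\le\om})^V$ and all fibres of $h$ are in $J(u)$, ordered by reverse inclusion. Conditions which agree on their common domain are compatible. So by $CH$ and the $\Delta$-system lemma, $\QQ$ satisfies the $\aleph_2$-c.c. A condition can be extended to any larger countable domain in $V$ by colouring the new points injectively.

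\begin{lemma}
$\QQ$ adds no $\om$-sequences of ordinals to $V[u]$.
\end{lemma}

\begin{proof}
As in \cite[Section 3]{GG1}, we build a tree of conditions in $V$. Let $\dot D_n$, $n<\om$, be names for dense open subsets of $\QQ$. Let $(T_\emptyset,\dot h_\emptyset)$ be a condition of the two step iteration, where $T_\emptyset$ forces $\dom(\dot h_\emptyset)=x_0$. Enumerate $\om^{<\om}$ as $\seq{\tau_j:j<\om}$, each sequence coming after its proper initial segments. We define conditions $(T_\tau,\dot h_\tau)$ and increasing countable sets $x_j$ such that $T_{\tau_j}\Vdash\dom(\dot h_{\tau_j})=x_j$. Let $s_\tau$ be the first splitting node of $T_\tau$.

Suppose $\tau=\tau_j=\sigma^\frown\seq{i}$ and $\sigma$ has length $n$. Let $k_\tau$ be the $i$-th number $k$ with $s_\sigma{}^\frown\seq{k}\in T_\sigma$. Let $g_\tau\in V$ be an injection of $x_{j-1}\setminus\dom(\dot h_\sigma)$ into $\om\setminus n$. Choose $T_\tau\subseteq T_\sigma$ with $s_\tau\supseteq s_\sigma{}^\frown\seq{k_\tau}$, a name $\dot h_\tau$, a set $x_j$, and a point-finite sequence $\seq{b^\tau_k:k<\om}$ of subsets of $x_j\setminus x_{j-1}$, such that $T_\tau$ forces:
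\begin{itemize}
\item $\dot h_\tau\in\dot D_n$, $\dot h_\tau\supseteq\dot h_\sigma\cup g_\tau$ and $\dom(\dot h_\tau)=x_j$;
\item $\{\alpha\in x_j\setminus x_{j-1}:\dot h_\tau(\alpha)<n\}\subseteq\bigcup_{k\in\dot u}b^\tau_k$.
\end{itemize}
Since $T_\tau\Vdash k_\tau\in\dot u$, we may move the elements of the sets $b^\tau_k$, $k<k_\tau$, into $b^\tau_{k_\tau}$. So assume that $b^\tau_k=\emptyset$ for $k<k_\tau$.

The increasing sequences $s_\sigma{}^\frown\seq{k_\tau}$ are distinct for distinct $\tau$. So for each $k$ only finitely many $\tau$ have $k_\tau\le k$, and the set $b_k=\bigcup_\tau b^\tau_k$ is finite. As the sets $x_j\setminus x_{j-1}$ are pairwise disjoint, $\seq{b_k:k<\om}$ is point-finite.

The initial segments of the nodes $s_\tau$ form a Miller tree $T\subseteq T_\emptyset$, and the nodes of $T$ comparable with $s_\tau$ lie in $T_\tau$. Force below $T$. Then there is $z\in\om^\om$ such that every $T_{z\res n}$ is in the generic filter. The function $h=\bigcup_nh_{z\res n}$ has domain $\bigcup_jx_j\in V$, and for each $m$,
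\[
h^{-1}\{m\}\subseteq h_{z\res(m+1)}^{-1}\{m\}\cup\bigcup_{k\in u}b_k.
\]
Thus $h\in\QQ$, $h$ extends $h_\emptyset$, and $h$ lies in every $D_n$.
\end{proof}

Let $H:\lambda\to\om$ be the generic function for $\QQ$. Then $V[u][H]$ has the same cofinalities as $V$ and the same reals as $V[u]$. Every countable subset of $\lambda$ in $V$ is covered by the domain of a condition in the generic filter. So by Lemma \ref{ideal}, $H^{-1}[F]$ is thin for every finite $F$.

If $\lambda=\aleph_1$, let $V_1=V[u][H]$. Both forcings then have size $\aleph_1$, so they preserve $GCH$. If $\lambda>\aleph_1$, let $V_1$ be the extension of $V[u][H]$ by the countable support product of $\lambda$-many Sacks forcings. Under $CH$ this product preserves cofinalities, adds $\lambda$-many reals and has the Sacks property \cite{Ba}. In both cases $V_1$ satisfies Theorem \ref{main}$(c)$ with $\kappa=\om$, and $\CC(\om)$ is equivalent to adding one Cohen real.

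Finally let $f\in V_1$ satisfy $f(n)<8^n$ for all $n$. By the Sacks property there is $\seq{F_n:n<\om}\in V[u]$ with $f(n)\in F_n\subseteq8^n$ and $|F_n|\le2^n$. By the Laver property, applied to this sequence, there is $\seq{F'_n:n<\om}\in V$ with $f(n)\in F'_n\subseteq 8^n$ and $|F'_n|\le4^n$. The set $\prod_nF'_n$ is closed, nowhere dense and null in $\prod_n8^n$. So $f$ is neither Cohen nor random over $V$, and the theorem follows.
\end{proof}

\section{Models which separate the conditions}

This section shows that in Theorem \ref{main} neither $(c)$ nor $(d)$ is equivalent to $(a)$ for all pairs.

\begin{theorem}\label{sep}
Suppose that $V$ satisfies $CH$. Each of the following holds in some cofinality preserving generic extension $V_1$.

{\rm(I)} $\om_1$ is a union of countably many thin sets, but adding a Cohen real over $V_1$ does not produce $\aleph_1$-many Cohen reals over $V$.

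{\rm(II)} Adding a Cohen real over $V_1$ produces $\aleph_1$-many Cohen reals over $V$, but every $h:\om_1\to\om$ in $V_1$ is bounded on an infinite set from $V$.
\end{theorem}

\begin{proof}
We treat the two cases together. Let $\CC=2^{<\om}$, and let $c\in2^\om$ be generic for it. In $V[c]$ we have a countable set $K=\bigcup_nK_n$, sets $Y_i\subseteq\om$ for $i\in K$, and a family $\mathcal L$ of subsets of $K$, as follows.

{\bf Case I.} $K=\om$, $K_n=n$, $Y_i=\{k:c(k)\equiv i\bmod2\}$, and $\mathcal L$ is the family of singletons.

{\bf Case II.} $K=2^{<\om}\setminus\{\emptyset\}$ and $K_n=\{i\in K:|i|\le n\}$. Split $c$ into Cohen reals $\seq{c_k:k<\om}$ and let $Y_i=\{k:i\not\subseteq c_k\}$. Let $\mathcal L$ be the family of dense open subsets of the poset $K$.

By genericity each $Y_i$ is infinite and thin. For a function $q$ with values in $\mathcal L$, let $q^i=\{\beta:i\in q(\beta)\}$. In $V[c]$, let $\QQ$ consist of the functions $q:\delta\to\mathcal L$, $\delta<\om_1$, such that $q^i\in J(Y_i)$ for all $i\in K$, ordered by reverse inclusion. Let $V_1$ be the extension by $\CC*\dot\QQ$.

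Work in $V$. A \emph{term} is a $\CC$-name $t$ which is forced to be a member of $\QQ$ with a fixed domain $\delta_t$. Write $t'\le_nt$ if $t'$ is forced to extend $t$ and there is a point-finite sequence $\seq{b_k:k<\om}$ of subsets of $[\delta_t,\delta_{t'})$ such that $b_k=\emptyset$ for $k<n$ and
\[
\Vdash\ (t')^i\setminus\delta_t\subseteq\bigcup_{k\in\dot Y_i}b_k\quad\text{for all }i\in K_n.
\]
These relations are transitive and get stronger as $n$ increases. If $t_{l+1}\le_{n_l}t_l$ with $n_l$ strictly increasing, then the union $t_\om$ is a term and $t_\om\le_{n_l}t_l$ for all $l$. To see this, take the coordinatewise union of the witnessing sequences from the $l$-th on. We call $t_\om$ the \emph{fusion}.

A \emph{filler} is a sequence $e=\seq{\dot e_l:l<\om}$ of names for members of $\mathcal L$ with $\Vdash\dot e_l\cap K_l=\emptyset$. Fillers exist in both cases. If $f:[\delta_t,\delta)\to\om$ is finite-to-one, then extending $t$ by $\beta\mapsto\dot e_{f(\beta)}$ gives a term, since each $t^i$ gains only finitely many points. We call it an \emph{$e$-extension} of $t$, of \emph{level} $n$ if all values of $f$ are at least $n$. An $e$-extension of level $n$ is $\le_nt$. Thus terms can be lengthened at will, and the pairs $(s,t)$ with $t$ a term are dense in $\CC*\dot\QQ$.

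\begin{lemma}\label{meet}
Let $e$ be a filler and $\dot E$ a name for an open subset of $\QQ$. Suppose that for every $e$-extension $v$ of $t$ of level $n_0$, $s$ forces that $v$ has an extension in $\dot E$. Then for every $n$ there is $t'\le_nt$ with $s\Vdash t'\in\dot E$.
\end{lemma}

\begin{proof}
Enumerate the extensions of $s$ as $\seq{s_l:l<\om}$. We define terms $t_{l+1}\le_{n+l}t_l$, increasing finite sets $U_l$ of conditions forcing $t_l\in\dot E$, and $e$-extensions $v_l$ of $t$ of level $n_0$ with $\delta_{v_l}=\delta_{t_l}$. It will be forced that $t_l=v_l$ unless the generic filter meets $U_l$. Start with $t_0=v_0=t$ and $U_0=\emptyset$.

If $s_l$ is compatible with a member of $U_l$, change nothing. Otherwise $s_l\Vdash t_l=v_l$. So there are $s'\le s_l$, $\dot q$, $\delta$ and a point-finite sequence $\seq{b_k:k<\om}$ of subsets of $[\delta_{t_l},\delta)$ such that $s'$ forces
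\[
t_l\subseteq\dot q\in\dot E,\qquad\dom(\dot q)=\delta,\qquad\dot q^i\setminus\delta_{t_l}\subseteq\bigcup_{k\in\dot Y_i}b_k\quad(i\in K_{n+l}).
\]
Extend $s'$ so that it puts some $k_i\ge n+l$ into $\dot Y_i$ for each $i\in K_{n+l}$. After adding $\bigcup_{k<n+l}b_k$ to each $b_{k_i}$, we may assume that $b_k=\emptyset$ for $k<n+l$.

Fix a finite-to-one $f:[\delta_{t_l},\delta)\to\om\setminus\max(n_0,n+l)$. Let $t_{l+1}$ be $\dot q$ if $s'$ is in the generic filter, and the $e$-extension of $t_l$ by $f$ otherwise. Let $v_{l+1}$ be the $e$-extension of $v_l$ by $f$, and let $U_{l+1}=U_l\cup\{s'\}$. Since $\bigcup_lU_l$ is predense below $s$, the fusion is as required.
\end{proof}

By this lemma with $s=\emptyset$ and a further fusion, $\QQ$ adds no $\om$-sequences of ordinals. As $|\QQ|=\aleph_1$, cofinalities are preserved. Let $H:\om_1\to\mathcal L$ be the generic function. By Lemma \ref{ideal}, each $H^i$ is thin. In Case I these sets cover $\om_1$. In Case II the sets $H(\alpha)$ witness Theorem \ref{main}$(b)$, with the equivalent countable poset $K$ in place of $\CC(\om)$. This change does not affect the proof of $(b)\Rightarrow(a)$. So the positive halves of (I) and (II) hold.

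For the negative halves, let $\Gamma=\CC(\om)$ in Case I. In Case II let $\Gamma=\om$, where larger numbers are stronger. Let $\dot D_\alpha$, $\alpha<\om_1$, be $\CC*\dot\QQ$-names for dense open subsets of $\Gamma$. It suffices to prove that the following is forced:
\[
\text{for some $\gamma\in\Gamma$, $\{\alpha:\gamma\in\dot D_\alpha\}$ contains an infinite set from $V$.}\tag{$*$}
\]
In Case I this refutes Theorem \ref{main}$(b)$. In Case II we apply it to $D_\alpha=\om\setminus h(\alpha)$.

For the next two lemmas fix a term $t$ and $\alpha<\om_1$. Call $(s,\gamma)\in\CC\times\Gamma$ \emph{$e$-good} if $t$ has an $e$-extension $v$ such that for every $n$ there is $t'\le_nv$ with $(s,t')\Vdash\gamma\in\dot D_\alpha$.

\begin{lemma}\label{good}
For every filler $e$, the $e$-good pairs are dense open in $\CC\times\Gamma$.
\end{lemma}

\begin{proof}
Openness is clear. Suppose that no pair below $(s,\gamma)$ is $e$-good, and enumerate these pairs as $\seq{(s_l,\gamma_l):l<\om}$. Let $v_0=t$. Given an $e$-extension $v_l$ of $t$, the conclusion of Lemma \ref{meet} fails for $v_l$, $s_l$ and the set of conditions forcing $\gamma_l\in\dot D_\alpha$. So there are an $e$-extension $v_{l+1}$ of $v_l$ of level $l$ and $s'_l\le s_l$ with $(s'_l,v_{l+1})\Vdash\gamma_l\notin\dot D_\alpha$.

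Let $v_\om$ be the fusion. As $\dot D_\alpha$ is dense, there are $l$ and $(s_l,\dot q)\le(s,v_\om)$ forcing $\gamma_l\in\dot D_\alpha$. Then $(s'_l,\dot q)$ forces a contradiction.
\end{proof}

\begin{lemma}\label{mix}
For every $s_0\in\CC$ there are $s\le s_0$ and $\gamma\in\Gamma$ such that for every $n$ there is $t'\le_nt$ with $(s,t')\Vdash\gamma\in\dot D_\alpha$.
\end{lemma}

\begin{proof}
It suffices to find $(s,\gamma)$ with $s\le s_0$ and the following property. For each $n\ge1$ there are finitely many fillers $e^j$ for which $(s,\gamma)$ is $e^j$-good, and a name $\dot\jmath$ for one of the indices, such that
\[
s\Vdash\text{``$n\in\dot Y_i$ for all $i\in K_n\cap\textstyle\bigcup_l\dot e^{\dot\jmath}_l$''.}\tag{$**$}
\]
Indeed, let the $e^j$-extension $v_j$, given by $f_j$, witness goodness. Choose $t_j\le_nv_j$, all with the same domain, such that $(s,t_j)\Vdash\gamma\in\dot D_\alpha$. Let $t'$ be $t_{\dot\jmath}$ if $s$ is in the generic filter, and otherwise an extension of $t$ of level $n$ with that domain. Take the coordinatewise union of the sequences witnessing $t_j\le_nv_j$, and add the finite set $\bigcup_jf_j^{-1}[n]$ to its $n$-th term. By $(**)$ this witnesses $t'\le_nt$.

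{\bf Case I.} For $j<2$ let $e^j_l=\{2l+j\}$. By Lemma \ref{good}, some $(s,\gamma)$ with $s\le s_0$ is good for both fillers. Then $(**)$ holds with $\dot\jmath=\dot c(n)$.

{\bf Case II.} Call $j\in K$ \emph{free} for $(s,m)$ if there is a filler $e^j$ such that $(s,m)$ is $e^j$-good and $s\Vdash j\notin\bigcup_l\dot e^j_l$. Since the sets $\dot e^j_l$ are open, $s$ then forces that they contain no initial segment of $j$. So if every $j$ is free for $(s,m)$, then $(**)$ holds with the fillers $e^j$, $j\in2^n$, and $\dot\jmath=\dot c_n\res n$.

Suppose towards a contradiction that for all $s\le s_0$ and $m$, the set $B_{s,m}$ of those $j$ which are not free for $(s,m)$ is nonempty. These sets are closed under extension, and they shrink as $(s,m)$ gets stronger. By compactness there is a name $\dot x$ for a member of $2^\om$ such that $s_0$ forces: whenever $s_0\subseteq s\subseteq\dot c$ and $m<\om$, every initial segment of $\dot x$ has an extension in $B_{s,m}$.

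For each $m$ let $A_m$ be a maximal antichain below $s_0$, consisting of conditions of length at least $m$ which decide $\dot x\res m$. For $s\in A_m$ pick $j_{s,m}\in B_{s,m}$ extending the decided value. Let $\dot e_l$ name the set of $i\in K\setminus K_l$ which are not initial segments of any $j_{s,m}$ with $s\in A_m$ and $s\subseteq\dot c$. This set is open. It is dense, because a node off $\dot x$ is an initial segment of only finitely many of these $j_{s,m}$. So $e$ is a filler.

By Lemma \ref{good}, some $(s,m)$ with $s\le s_0$ is $e$-good. Increasing $m$ beyond $|s|$ and then extending $s$, we may assume that $s\in A_m$. Then $e$ shows that $j_{s,m}$ is free for $(s,m)$, a contradiction.
\end{proof}

We now prove $(*)$ below a given condition $(s^*,t_0)$, where $t_0$ is a term. We claim that there are $s\le s^*$, $\gamma\in\Gamma$, a term $t\le_0t_0$ and $n$ such that:
\begin{quote}
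for all $t'\le_nt$ and $n'$ there are $t''\le_{n'}t'$ and $\alpha\ge\delta_{t'}$ with $(s,t'')\Vdash\gamma\in\dot D_\alpha$.
\end{quote}
Otherwise enumerate the pairs $(s,\gamma)$ with $s\le s^*$ as $\seq{(s_l,\gamma_l):l<\om}$ and let $n_0=0$. Choose $t_{l+1}\le_{n_l}t_l$ and $n_{l+1}>n_l$ such that no $t''\le_{n_{l+1}}t_{l+1}$ and $\alpha\ge\delta_{t_{l+1}}$ satisfy $(s_l,t'')\Vdash\gamma_l\in\dot D_\alpha$. The fusion $t_\om$ and $\alpha=\delta_{t_\om}$ then contradict Lemma \ref{mix}.

Apply the claim repeatedly, starting from $t$, with $n'=n,n+1,\dots$, and each time lengthen the term past the ordinal $\alpha$ obtained. This gives in $V$ an increasing sequence $\seq{\alpha_l:l<\om}$ and a fusion $t^*$ such that $(s,t^*)$ forces $\gamma\in\dot D_{\alpha_l}$ for all $l$. Thus $(*)$ holds, and Theorem \ref{sep} follows.
\end{proof}

\end{document}
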